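# ħ-Riemann–Hilbert correspondence beyond holomorphic Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwagaki's ħ-Riemann–Hilbert correspondence matches summable holonomic ħ-differential equations with sheaf quantizations of algebraic holomorphic Lagrangians. Using operators of infinite order, we prove a correspondence in which the Lagrangian need be neither algebraic nor holomorphic. Every sheaf of Novikov modules satisfying a purely topological finiteness condition is the solution complex of a unique perfect complex. The correspondence extends to non-holonomic systems, up to a growth threshold which we show to be sharp.

## 1. Introduction

### 1.1 The missing real Lagrangians

Let $M$ be a complex manifold of dimension $n\ge1$. The regular Riemann–Hilbert correspondence [Ka] reaches the complex constructible sheaves on $M$. The Fukaya category of $T^*M$ is much larger, since it corresponds to all real constructible sheaves [NZ].

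The same gap appears in the non-conic theory. The main theorem of [Ku1] is an equivalence
$$\mathrm{Sol}^\hbar_S\colon D^b_{\rm sum}(\mathcal D^{\rm de,\Lambda_0}_{M\times S})\to \mathrm{SQ}_S(T^*M). \tag{1.1}$$
The modules on the left are holonomic, WKB-regular and summable. The sheaves on the right have perfect stalks, and their microsupports are holomorphic Lagrangians, algebraic along the fibers. For example, the sheaf $S_\phi$ recording the growth of $e^{\phi/\hbar}$ occurs only when $\phi$ is holomorphic.

We remove these restrictions. In particular, for every *continuous* $\phi\colon M\to\mathbb C$, the sheaf $S_\phi$ is the solution complex of a finite system of holomorphic equations. The equations have infinite order, and Section 9 shows that finite order does not suffice.

### 1.2 Earlier correspondences

The correspondences of [DK], [DGS] and [CKNS] concern holonomic modules, hence complex Lagrangians. Two works without $\hbar$ are closer to ours. Sato–Kashiwara–Kawai [SKK] introduced $\mathbb R$-holonomic complexes, which are systems of infinite order with real constructible solutions, and found examples among theta functions. Prosmans–Schneiders [PS] reconstructed a perfect $\mathcal D^\infty$-complex from its solution complex with its topology. Our full faithfulness adapts their theorem. Our main contribution is essential surjectivity.

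**Remark.** Following [Ku2, KZ], we model sheaf quantizations by complete almost modules on $M$, instead of equivariant sheaves on $M\times\mathbb C_t$. Section 9 gives the dictionary.

**Remark.** Approximation by Čech complexes of small sets is used for the Tamarkin category in [GVZ]; see also [ABC]. Our bookkeeping of supports comes from controlled algebra [Q].

### 1.3 Main players

Fix an acute sectoroid $S$. Let $k$ be the ring of subexponential holomorphic functions on $S$, and put $T=e^{-1/\hbar}$.

On the differential equation side we use the $T$-adic completion $\widehat{\mathcal D}$ of the ring of infinite-order operators with subexponential coefficients. A perfect complex is *of finite type* if, roughly, its solution germs modulo $T$ depend on countably many constants (Definition 5.5). Complexes with perfect solution stalks are of finite type.

On the sheaf side, $\mathrm{Sh}_S(M,k)$ consists of the $T$-complete sheaves of almost $k$-modules. An object $F$ is *tame* if, for $U\Subset V$ and $\epsilon>0$, the map
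$$T^\epsilon\colon R\Gamma_c(U,F/T)\to R\Gamma_c(V,F/T)$$
factors through a finite free complex, of locally bounded amplitude (Definition 4.1). We write $\mathrm{SQ}^{\rm tame}_S(T^*M)$ for the category of tame objects. It contains:

1. all $\mathbb R$-constructible sheaves on $M$, tensored with $k$;
2. the objects defined by $\mathbb R$-constructible sheaves on $M\times\mathbb C_t$ with support proper over $M$;
3. $S_\phi$ for every continuous $\phi$;
4. quantizations of infinitely sheeted Lagrangians such as $\{e^\xi=1\}$.

For non-holonomic systems we also record which sequences of solutions are bounded. This gives a functor $\underline{\rm Sol}$ to sheaves over a ring $B$ of infinite matrices. Let $J\subset J^+\subset B$ be the two-sided ideals generated by the constant diagonal matrices $\mathrm{diag}(s_i)$ whose counting function
$$N_s(w)=\#\{i:|s_i|\ge e^{-w}\}$$
is $o(w^n)$, respectively $O(w^n)$. A tame sheaf of $B$-modules is *sub-Weyl* if it is almost zero modulo $J+TB$.

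### 1.4 Main results

**Theorem 1.1.** *The solution functor is an equivalence*
$$\mathrm{Sol}\colon \mathrm{Perf}_{\rm ft}(\widehat{\mathcal D})^{\rm op}\to\mathrm{SQ}^{\rm tame}_S(T^*M).$$

In particular, the left side depends only on the topological manifold $M$. The next theorem drops the finite type condition.

**Theorem 1.2.** *The functor $\underline{\rm Sol}\colon\mathrm{Perf}(\widehat{\mathcal D})^{\rm op}\to\mathrm{Sh}_S(M,B)$ is fully faithful. Its essential image contains every sub-Weyl sheaf.*

We call the objects of this essential image *solution complexes*.

**Theorem 1.3.**

1. *Every solution complex is tame and vanishes modulo $J^++TB$.*
2. *Let $H\subset M$ be a nowhere dense closed analytic set. Then $\underline{\rm Sol}$ is an anti-equivalence between all perfect complexes supported on $H$ and all sub-Weyl sheaves supported on $H$.*
3. *For every sequence $1\le w_i\to\infty$ there is a tame sheaf $F_w$, almost zero modulo the matrices $\mathrm{diag}(e^{-\eta w_i})$, $\eta>0$, which is a solution complex if and only if $\#\{i:w_i\le t\}=o(t^n)$.*

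Thus the bound $o(w^n)$ in Theorem 1.2 cannot be weakened. In general, we do not determine which sheaves of critical growth $O(w^n)$ are solution complexes.

The idea of the proof is to discretize a sheaf on a grid whose mesh tends to zero with $\hbar$. The discrete differentials then become local operators, and the grid is cut out by $n$ subexponential functions. The mesh can vary with $\hbar$ because the Novikov completion admits holomorphic partitions of unity.

Section 2 constructs these partitions. Sections 3 and 4 set up the two sides, and Section 5 proves full faithfulness. Section 6 treats grids. Section 7 proves Theorems 1.1 and 1.2, and Section 8 proves Theorem 1.3. Section 9 compares the results with (1.1).

**Conventions.** Modules are left modules, and derived categories are unbounded. We write $\langle X\rangle$ for the thick subcategory generated by $X$, and $U^\delta$ for the open $\delta$-neighborhood of $U$. A box is a product of bounded open intervals. Exponents of $T$ are rational. We use three standard facts on Fréchet spaces.

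- **(F1)** A tower whose maps have dense images has $\lim^1=0$.
- **(F2)** A continuous linear map with non-meager image is onto, and compact sets lift to compact sets.
- **(F3)** The sheaf of holomorphic functions with values in a Fréchet space is acyclic on Stein manifolds [B].

## 2. Subexponential functions

### 2.1 The coefficient ring

A sectoroid is a union of open sectors in the real blow-up of $\mathbb C_\hbar$ at $0$. We assume $S\neq\emptyset$ and, after a rotation, $|\arg\hbar|<\theta_0<\pi/2$ on $S$. Choose increasing compact sets $S_q\subset S$ whose interiors cover $S$. The ring $k$ consists of the holomorphic functions on $S\cap\{\hbar\ne0\}$ with
$$\|f\|_q=\sup_{S_q\cap\{\hbar\neq0\}}|f(\hbar)|e^{-1/(q|\hbar|)}<\infty\qquad(q\ge1).$$
It is a Fréchet algebra, since $\|fg\|_q\le\|f\|_{2q}\|g\|_{2q}$. Its bounded sets are relatively compact by Montel's theorem. In a Fréchet space, $x_j=O(c_j)$ means that the family $x_j/c_j$ is bounded.

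### 2.2 Partitions of unity

Fix $\rho>1$ with $\rho\theta_0<\pi/2$, and put $c_0=\cos\rho\theta_0$. For $t>0$ let $g_t=\exp(-t\hbar^{-\rho})$. Then
$$|g_t|<1,\qquad |1-g_t|\le t|\hbar|^{-\rho},\qquad g_t\in\textstyle\bigcap_mT^mk .$$
In particular $g_t\to1$ in $k$ as $t\to0$.

**Lemma 2.1.** *Let $r\ge1$ be an integer, $0\le\epsilon_j\to0$, and $A_j\ge1$. There are $\psi_j\in Tk$ with*
$$\psi_j=O(1/A_j),\qquad \textstyle\sum_jT^{\epsilon_j}\psi_j^r\equiv1 \pmod{Tk}.$$

*Proof.* Take $t_j$ strictly decreasing to $0$ with $t_j\le A_j^{-r}$, and put
$$\psi_j=T^{-\epsilon_j/r}\,g_{t_{j+1}/r}\,(1-g_{t_j-t_{j+1}})^{1/r}.$$
The root exists because $\mathrm{Re}(1-g_t)>0$. We have $|A_j\psi_j|\le e^{\epsilon_j/|\hbar|}|\hbar|^{-\rho/r}$, which bounds each seminorm for large $j$. The sum telescopes to $1-g_{t_1}$. ∎

We also need a quantitative version. For $w\ge1$ put $\zeta_w=w^{1-\rho}\hbar^{-\rho}$, and let $E_l(\zeta)=\sum_{i<l}\zeta^i/i!$. Then
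$$|T^{-1}e^{-\zeta_w}|\le e^{C_0w},\qquad |1-e^{-\zeta_w}E_l(\zeta_w)|\le|\zeta_w|^l/l!, \tag{2.1}$$
where $C_0=\sup_{u>0}(u-c_0u^\rho)$. The second inequality follows by differentiating $e^{-\zeta}E_l(\zeta)$. Maximizing in $|\hbar|$ and using $i!\ge(i/e)^i$ gives
$$e^{-\epsilon/|\hbar|}|\zeta_w|^i/i!\le\big(C_\epsilon(i/w)^{\rho-1}\big)^i .$$
So for each $\epsilon>0$ there is $\eta>0$ with
$$|\zeta_w|^i/i!\le e^{-i}e^{\epsilon/|\hbar|}\qquad(0\le i\le\eta w). \tag{2.2}$$

**Lemma 2.2.** *Let $m_\nu$ be positive integers with $m_{\nu+1}/m_\nu\to\infty$. There are $G_\nu\in Tk$ with*
$$1-G_\nu=O(e^{-m_\nu}),\qquad T^{-1}G_\nu=O(e^{m_{\nu+1}/2}).$$

*Proof.* Take $G_\nu=e^{-\zeta_w}E_{m_\nu}(\zeta_w)$ with $w=\sqrt{m_\nu m_{\nu+1}}$. For a given seminorm, (2.1) and (2.2) give both bounds for all large $\nu$. ∎

### 2.3 The matrix ring

For a Fréchet $k$-module $E$, let $\underline E$ be the Fréchet module of bounded sequences in $E$. Equivalently, $\underline E$ consists of the continuous $k$-linear maps $\ell^1(\mathbb N,k)\to E$. We set
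$$B=\underline{\ell^1(\mathbb N,k)}=\Big\{(b_{ij}):\sup_i\sum_j\|b_{ij}\|_q<\infty\text{ for all }q\Big\}.$$
This Fréchet algebra acts on every $\underline E$ by matrix multiplication. Continuous $k$-linear maps induce $B$-linear maps. Every $B$-linear map $B\to B$ arises in this way. If $e$ is the first matrix unit, then $Be=\underline k$, $eBe=k$ and $e\underline E=E$.

We call a bounded complex sequence $s$ *sub-Weyl* if $N_s(w)=o(w^n)$. Note that $e\in J$, because $n\ge1$.

**Lemma 2.3.** *Suppose $N_{s_j}(w)\le2^{-j}w^n$ for $w\ge w_j$. There are constants $\eta_j>0$ such that, for any sub-Weyl subsequences $s_j'$ of $s_j$, the disjoint union of the $\eta_js'_j$ is sub-Weyl.*

*Proof.* Choose $\eta_j\le1$ with $\eta_j\sup|s_j|<e^{-w_j}$. Then $N_{\eta_js_j}(w)\le2^{-j}w^n$ for all $w\ge0$, and dominated convergence applies. ∎

## 3. Setup of categories and structure sheaves

### 3.1 Novikov completion

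Let $\Lambda=\mathbb C[T^a:a\in\mathbb Q_{\ge0}]$ and $\mathfrak m=\bigcup_{\epsilon>0}T^\epsilon\Lambda$. A complex is *almost zero* if $\mathfrak m$ kills its cohomology.

Let $R$ be $k$ or $B$. Write $\bar R=R/TR$, and $\bar F=\bar R\otimes^L_RF$ for $F\in D(R_M)$. We define $\mathrm{Sh}_S(M,R)$ as the quotient of $D(R_M)$ by the objects with $\bar F$ almost zero.

These objects form the kernel of tensoring with the idempotent complex $\mathfrak n=[\mathfrak m\to\Lambda[T^{-1}]]$, placed in degrees $0,1$. Hence
$$F\mapsto\widehat F=R\mathcal Hom_\Lambda(\mathfrak n,F)$$
identifies $\mathrm{Sh}_S(M,R)$ with a thick subcategory of $D(R_M)$. Its objects are derived $T$-complete.

The functor $\iota F=Be\otimes^L_kF$ is left adjoint to $F\mapsto eF$. Both descend to the quotients, and $e\iota=\mathrm{id}$. So
$$\iota\colon\mathrm{Sh}_S(M,k)\to\mathrm{Sh}_S(M,B)$$
is fully faithful.

**Lemma 3.1.** *Let $E$ be a Fréchet $k$-module without $T$-torsion, such that $E=\bigcap_{\epsilon>0} T^{-\epsilon}E$. Then $\widehat E=E/\bigcap_mT^mE=\varprojlim E/T^mE$, in degree $0$.*

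*Proof.* Each $T^a\colon E\to E$ has dense image, since $g_tx\to x$. By (F1), $R\mathrm{Hom}(\mathfrak m,E)=E$ and $R\mathrm{Hom}(\Lambda[T^{-1}],E)=\bigcap T^mE$. The last equality also follows from (F1). ∎

### 3.2 Functions and operators

Let $\mathcal A$ be the sheaf of $k$-valued holomorphic functions on $M$. Bounded sets in $\mathcal A(U)$ are again relatively compact. The sheaf $\underline{\mathcal A}$ consists of the $\underline k$-valued holomorphic functions.

In a chart, let $\mathcal D^\infty(U)$ consist of the operators $\sum_\alpha a_\alpha\partial^\alpha/\alpha!$ with $a_\alpha=O(r^{|\alpha|})$ in $\mathcal A(U)$ for every $r>0$. Proposition 5.1 will show that this is an intrinsic sheaf of rings. It contains $\hbar^{-1}$.

By (F3) and Lemma 3.1, the completions $\widehat{\mathcal A}$, $\widehat{\underline{\mathcal A}}$ and $\widehat{\mathcal D}:=\widehat{\mathcal D^\infty}$ are sheaves without $T$-torsion. They are acyclic on coordinate polydiscs, where their sections are the $T$-adic completions.

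A $\widehat{\mathcal D}$-complex is *perfect* if it lies locally in $\langle\widehat{\mathcal D}\rangle$. On a small polydisc $U$ it comes from a bounded complex of finitely generated projective $\widehat{\mathcal D}(U)$-modules. If $\mathcal M$ is perfect, then $\mathcal M\oplus\mathcal M[1]$ has class zero in $K_0$, so it is locally a finite free complex.

## 4. Sheaf quantization

### 4.1 Tame sheaves

**Definition 4.1.** An object $F\in\mathrm{Sh}_S(M,R)$ is *tame* if each point has a neighborhood $\Omega$ and an integer $N$ with the following property. For all open $U\Subset V\subset\Omega$ and all $\epsilon>0$, the map
$$T^\epsilon\colon R\Gamma_c(U,\bar F)\to R\Gamma_c(V,\bar F) \tag{4.1}$$
factors in $D(\bar R)$ through a finite free complex in degrees $[-N,N]$.

Put $B'=B/(J+TB)$. A tame object of $\mathrm{Sh}_S(M,B)$ is *sub-Weyl* if $B'\otimes^L_BF$ is almost zero.

Both conditions depend only on $\mathfrak m\otimes\bar F$, so they are well defined.

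**Lemma 4.2.** *Let $X_0\to\dots\to X_r$ be morphisms of filtered complexes with $r$ graded pieces. Suppose that on the $i$-th graded piece each morphism factors, in the derived category, through an object of a class $\mathcal P_i$. Then the composite factors through an iterated extension of objects of $\mathcal P_1,\dots,\mathcal P_r$.*

*Proof.* By induction it suffices to treat triangles $X'_s\to X_s\to X_s''$, $s=0,1,2$, with factorizations $X_0''\to P''\to X_1''$ and $X_1'\to P'\to X_2'$. Let $X$ be the homotopy pullback of $X_1$ along $P''\to X_1''$. Let $P$ be the homotopy pushout of $X$ along $X_1'\to P'$. Then $P$ is an extension of $P''$ by $P'$. The map $X_0\to X_1$ lifts to $X$, and $X\to X_2$ extends to $P$. ∎

In particular, tame objects form a thick subcategory.

### 4.2 Discretization

A *based complex* is a semi-free complex $Q$ of $\bar R$-modules with an open set $W_q\subset\mathbb R^d$ attached to each basis element $q$. We require each
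$$Q(U)=\mathrm{span}\{q:W_q\subset U\}$$
to be a subcomplex. These are the semi-free complexes of precosheaves. A map has *propagation* $\le\delta$ if it sends $Q(U)$ into $Q'(U^\delta)$ for all $U$.

Let $F$ be defined on an open set $\Omega\subset\mathbb R^d$. Represent $\bar F$ by a complex $I$ of c-soft sheaves, and put $A(U)=\Gamma_c(U\cap\Omega,I)$. Choose a based complex $Q$ with a quasi-isomorphism of precosheaves $Q\to A$.

**Proposition 4.3.** *Suppose there is $N$ such that, for each $\epsilon$, the map (4.1) factors as required for all boxes $U\Subset V\subset\Omega$ of sufficiently small diameter. Let $\Omega_1\Subset\Omega$ and $N'=N+2^d$. For each $\epsilon$ and all small $\delta$ there are:*

- *a finite based complex $C$ in degrees $[-N',N']$, whose open sets are nonempty, lie in $\Omega_1^\delta$, and have diameter $<\delta$;*
- *chain maps $a\colon Q(\Omega_1)\to C$ and $b\colon C\to Q$ and a homotopy $h$, all of propagation $\le\delta$, with $T^\epsilon-ba=[d,h]$ on $Q(\Omega_1)$.*

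*If $F$ is sub-Weyl, the entries of $b$ can be taken in the image of $J$.*

*Proof.* Put $r=2^d$. Cover $\overline{\Omega_1}$ by finitely many boxes $W_i^0$ meeting it, with enlargements $W^0_i\Subset\dots\Subset W^r_i\subset\Omega$. Arrange that the $W_i^r$ have diameter $<\delta/2$ and that no $r+1$ of them meet. For a nonempty set $\sigma$ of indices, put $W_\sigma^s=\bigcap_{i\in\sigma}W_i^s$ and $\widetilde W_\sigma=\bigcup_{i\in\sigma}W_i^r$. Consider the total Čech complex
$$X_s(U)=\bigoplus_{\widetilde W_\sigma\subset U}A(W^s_\sigma)[|\sigma|-1].$$
By c-softness, it is quasi-isomorphic to $A(\bigcup_{W_i^r\subset U}W_i^s)$. So, in the derived category of precosheaves, $A(U\cap\Omega_1)\to A(U^\delta)$ factors through $X_0(U^\delta)\to X_r(U^\delta)$.

Filter $X_s$ by $|\sigma|$. On each graded piece, $T^{\epsilon/r}\colon X_s\to X_{s+1}$ factors through a finite based complex with open sets $\widetilde W_\sigma$, where $W^r_\sigma\neq\emptyset$. By Lemma 4.2, $T^\epsilon\colon X_0\to X_r$ factors through an iterated extension $C$ of these. Their terms are projective, so $C$ is again a finite based complex, in the stated degrees. Since $Q(\Omega_1)$ and $C$ are semi-free, the factorization is realized by $a,b,h$. Here $b$ is a map of precosheaves.

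If $F$ is sub-Weyl, each $B'\otimes Q(U)$ is almost zero by the projection formula. Since $C$ is finite, $T^\epsilon b$ is null-homotopic modulo $J$. Lift the homotopy to $h'\colon C\to Q$ and replace $b$ by $T^\epsilon b-[d,h']$. This proves the last assertion with $2\epsilon$ in place of $\epsilon$. ∎

Taking $\Omega_1=U$ shows that *tameness can be tested on small boxes*.

### 4.3 Change of coefficients

Call a complex $E$ of $k$-modules *countable* if $\mathfrak m\otimes E$ has a semi-free resolution with countable basis.

**Lemma 4.4.** *An object $F\in\mathrm{Sh}_S(M,k)$ is tame if and only if $\iota F$ is tame. In that case $\iota F$ is sub-Weyl, and the stalks of $\bar F$ are countable.*

*Proof.* For a tame $G$ over either ring, exhaust $V\subset\Omega$ by $V_1\Subset V_2\Subset\cdots$. Then $\mathfrak m\otimes R\Gamma_c(V,\bar G)$ is the homotopy colimit of the $R\Gamma_c(V_j,\bar G)$ along $T^{2^{-j}}$. So it is a sequential homotopy colimit of finite free complexes in degrees $[-N,N]$.

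If $F$ is tame, this gives countability, because $\bar F_x$ is the cone of $R\Gamma_c(V\setminus x,\bar F)\to R\Gamma_c(V,\bar F)$. Moreover $\iota F$ is tame because $Be\otimes_k(-)$ is a retract of $B\otimes_k(-)$. It is sub-Weyl because $e\in J$.

Conversely, let $\iota F$ be tame, and replace $F$ by $\mathfrak m\otimes F$. By the first paragraph, $R\Gamma_c(V,\bar F)$ has a free resolution $P$ in degrees $\le N$. A map to $\iota P$ from a finite free complex in degrees $[-N,N]$ lands in $\iota P'$, for a finite subcomplex $P'$ in the same degrees. Applying $e$ gives the factorization for $F$. ∎

### 4.4 Examples

For a continuous complex function $\phi$, let $S_\phi$ be the subsheaf of the constant sheaf $k[T^{-1}]$ with stalks $e^{-\phi(x)/\hbar}\,\mathfrak mk$.

**Example 4.5.** Let $\pi\colon M\times\mathbb R^d\to M$ be the projection. Let $G$ be a bounded $\mathbb R$-constructible complex on $M\times\mathbb R^d$ with support proper over $M$, and let $\phi$ be continuous on $M\times\mathbb R^d$. Then $R\pi_!(G\otimes S_\phi)$ is tame.

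Indeed, on a small box $V$ containing a point $y$,
$$T^\epsilon S_\phi\subset\big(T^{\epsilon/2}e^{-\phi(y)/\hbar}k\big)_V\subset S_\phi .$$
So (4.1) for $G\otimes S_\phi$ factors through $R\Gamma_c(V,G)\otimes\bar k$, which is finite free of uniformly bounded amplitude. Now apply Proposition 4.3 near the part of the support lying over a compact neighborhood in $M$.

The case $d=0$ gives items 1 and 3 of Section 1.3. The case $\mathbb R^d=\mathbb C_t$, $\phi=-t$ gives item 2.

**Example 4.6.** On $\mathbb C^n$, the sheaf $\bigoplus_mS_{\xi_m\cdot x}$ is tame whenever $|\xi_m|\to\infty$. For $n=1$ and $\xi_m=2\pi\sqrt{-1}\,m$, it quantizes $\{e^\xi=1\}$.

Given $U\Subset V$ and $|\xi|$ large, choose $v$ with $\xi\cdot v=-1$ and $U+[0,1]v\subset V$. The stalk of $S_{\xi\cdot x}$ at $x+sv$ is $T^{-s}$ times the stalk at $x$, and so contains it. The embedding $(x,s)\mapsto(x+sv,s)$ of $U\times[0,1]$ in $V\times[0,1]$ therefore gives a homotopy from $R\Gamma_c(U)\to R\Gamma_c(V)$ to a multiple of $T$. Hence only finitely many summands contribute to (4.1).

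## 5. Construction of the functor

### 5.1 The solution functor

We set
$$\mathrm{Sol}(\mathcal M)=R\mathcal Hom_{\widehat{\mathcal D}}(\mathcal M,\widehat{\mathcal A}),\qquad \underline{\rm Sol}(\mathcal M)=R\mathcal Hom_{\widehat{\mathcal D}}(\mathcal M,\widehat{\underline{\mathcal A}}),\qquad \Psi(F)=R\mathcal Hom_B(F,\widehat{\underline{\mathcal A}}).$$
Thus $\mathrm{Sol}=e\,\underline{\rm Sol}$. Both $\widehat{\mathcal D}$ and $B$ are torsion-free, hence flat, over the Bézout domain $\Lambda$. An injective resolution over $\widehat{\mathcal D}\otimes_\Lambda B$ therefore makes $\underline{\rm Sol}$ and $\Psi$ adjoint $\Lambda$-linear contravariant functors.

For a polyradius $s$, let $B_s\cong B$ be the module of bounded sequences in the space of Laurent series $\sum_{\alpha\in\mathbb N^n} c_\alpha y^{-\alpha-1}$ with $\sum\|c_\alpha\|_qs^{-\alpha}<\infty$ for all $q$. The complement of a closed polydisc is covered by $n$ Stein sets. By (F3) and Laurent expansion, the open polydisc $V$ of polyradius $r$ satisfies
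$$R\Gamma_c(V,\underline{\mathcal A})=\varinjlim_{s<r}B_s[-n]. \tag{5.1}$$
The transition maps are the diagonal matrices $((s/s')^\alpha)_\alpha$.

### 5.2 Full faithfulness

**Proposition 5.1.** *We have $R\mathcal End_B(\underline{\mathcal A})=\mathcal D^\infty$ and $R\mathcal End_B(\widehat{\underline{\mathcal A}})=\widehat{\mathcal D}$.*

*Proof.* Elements of $\mathcal D^\infty$ act continuously by the Cauchy estimates. Conversely, a $B$-linear endomorphism commutes with the matrix units. So it acts termwise by a $k$-linear endomorphism $P$ of $\mathcal A$. This $P$ preserves bounded sequences, hence is continuous.

Put $a_\alpha(x)=P((\cdot-x)^\alpha)(x)$. On any small polydisc of center $p$ and radius $r$, the functions $(\cdot-p)^\beta/r^{|\beta|}$ form a bounded family. Binomial expansion gives $a_\alpha=O((2r)^{|\alpha|})$ there. Thus $\sum a_\alpha\partial^\alpha/\alpha!$ lies in $\mathcal D^\infty$. It agrees with $P$ on polynomials, hence everywhere.

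For higher degrees, let $q_1,q_2$ be the projections of $M\times M$ and $\Delta$ the diagonal map. Put $K=R\mathcal Hom_B(q_2^{-1}\underline{\mathcal A},q_1^!\underline{\mathcal A})$. Adjunction and base change (cf. [KS, §3.1]) give
$$R\mathcal End_B(\underline{\mathcal A})=\Delta^!K,\qquad R\Gamma(U\times V,K)=R\mathrm{Hom}_B\big(R\Gamma_c(V,\underline{\mathcal A}),R\Gamma(U,\underline{\mathcal A})\big).$$
Let $U,V$ be polydiscs. The residue pairing identifies $\mathrm{Hom}_B(B_s,\underline{\mathcal A}(U))$ with the series $\sum u_\alpha y^\alpha$ such that $u_\alpha=O(s^{-\alpha})$ in $\mathcal A(U)$. This tower is interleaved with the tower of the $\mathcal A(U\times V_s)$, where $V_s$ has polyradius $s$. By (5.1) and (F1),
$$R\Gamma(U\times V,K)=\mathcal A(U\times V)[n],$$
naturally in $U$ and $V$. So in a chart $K=\mathcal A_{M\times M}[n]$. The complement of the diagonal is locally covered by $n$ Stein sets. Hence $\Delta^!K$ has no cohomology in positive degrees.

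The second formula follows by applying $R\mathcal Hom_\Lambda(\mathfrak n,-)$. ∎

**Corollary 5.2.** *The functor $\underline{\rm Sol}$ is fully faithful on perfect complexes. The solution complexes are the objects lying locally in $\langle\widehat{\underline{\mathcal A}}\rangle$.*

*Proof.* The units $\mathcal M\to\Psi\,\underline{\rm Sol}\,\mathcal M$ and $F\to\underline{\rm Sol}\,\Psi F$ are isomorphisms for $\widehat{\mathcal D}$ and $\widehat{\underline{\mathcal A}}$ respectively. This property is local and passes to cones and retracts. ∎

**Lemma 5.3.** *A solution complex $F$ is tame, and $B/(J^++TB)\otimes^L_BF=0$.*

*Proof.* It suffices to treat $\underline{\mathcal A}$. A box is biholomorphic to a polydisc, so (5.1) gives tameness. By Taylor expansion, a stalk of $\underline{\mathcal A}$ is the colimit of copies of $B$ along $\mathrm{diag}(2^{-|\alpha|})_{\alpha\in\mathbb N^n}$. This matrix lies in $J^+$. ∎

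The same argument shows that $Rg_*\underline{\mathcal A}_X$ is sub-Weyl whenever $X\subset\mathbb C^d$ is open, $d<n$, and $g\colon X\to M$ is proper and continuous. Theorem 1.2 thus applies to sheaves of infinite rank.

**Lemma 5.4.** *Let $F\in\mathrm{Sh}_S(M,B)$. If $\bar F$ is a solution complex, so is $F$.*

*Proof.* Work on a small polydisc $U$, and put $D=\widehat{\mathcal D}(U)$. The complex $P=R\Gamma(U,\Psi F)$ is derived $T$-complete, and $\bar P=D/T\otimes^L_DP$ is perfect over $D$. Being a retract of $D/T\otimes_D^L\bar P$, it is also perfect over $D/T$, say of amplitude $[a,b]$.

By completeness, $H^b(P)\to H^b(\bar P)$ is onto. If $a<b$, lift generators to a map $D^r[-b]\to P$. Its cone has amplitude $[a,b-1]$ modulo $T$. If $a=b$, lift an idempotent defining $H^b(\bar P)$. This gives a finitely generated projective $P_0$ and a map $P_0[-b]\to P$ which is invertible modulo $T$, hence invertible. By induction $P$ is perfect.

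Finally, $F\to R\mathcal Hom_D(P,\widehat{\underline{\mathcal A}})$ is a map of complete objects which is invertible modulo $T$. So it is invertible. ∎

### 5.3 Complexes of finite type

**Definition 5.5.** A perfect complex $\mathcal M$ is *of finite type* if every stalk of $\overline{\mathrm{Sol}(\mathcal M)}$ is countable.

**Lemma 5.6.** *If $\mathcal M$ is of finite type, the counit $\iota\,\mathrm{Sol}(\mathcal M)\to\underline{\rm Sol}(\mathcal M)$ is an isomorphism.*

*Proof.* We work near a point $x$. Adding $\mathcal M[1]$, we may assume that $\mathcal M$ is finite free. Lift its differentials to $\mathcal D^\infty$. They act on finite sums $P^p$ of copies of $\mathcal A$, with $d^2=Th$ for an operator $h$ commuting with $d$. Define a complex
$$E^p=P^p\oplus P^{p+1},\qquad (y,z)\mapsto(dy+Tz,\,-hy-dz).$$
The projection $E\to P/T$ is a quasi-isomorphism, and so is $\underline E\to\underline P/T$.

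By assumption there is an almost quasi-isomorphism $L\to E_x$, where $L$ is an increasing union of finite free complexes $L_r$. Choose polydiscs $U_r$ shrinking to $x$ such that $L_r$ maps to $E(U_r)$. Put $C_r=\mathrm{Cone}(L_r\to E(U_r))$. Then $\varinjlim C_r$ is almost zero. We must show the same for $\varinjlim\underline{C_r}$.

Fix $\epsilon$, and let $Z$ be the Fréchet space of $p$-cycles of $C_r$. It is the union of the images of the Fréchet spaces
$$\{(z,y)\in Z\times C^{p-1}_{s}:T^\epsilon z=dy\},\qquad s\ge r .$$
By Baire's theorem and (F2), one of them maps onto $Z$. Bounded sequences in $Z$ are relatively compact, so they lift to bounded sequences. ∎

## 6. Interpolation

Let $I$ be a countable set with positions $p_i\in\square:=[-1,1]^{2n}\subset\mathbb C^n$. Let $\mathcal Y(U)$ consist of the families $(y_i)_{p_i\in U}$ in $k$ which are absolutely summable over each compact subset of $U$. Put $Y(I)=\underline{\mathcal Y}/T$. This sheaf is a module over the continuous functions, hence c-soft. Its global sections are $\underline{\ell^1(I,k)}/T$.

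A continuous $k$-linear map $\ell^1(I,k)\to\ell^1(I',k)$ is *local* if, for every $\delta>0$, it is the sum of a map of propagation $\le\delta$ and $T$ times a continuous map. Propagation is measured here by the positions. A local map preserves supports modulo $T$, so it defines a sheaf morphism $Y(I)\to Y(I')$.

**Proposition 6.1.** *Let $s=(s_i)_{i\in I}$ be sub-Weyl. After moving the $p_i$ by distances tending to $0$, the endomorphism $s$ of $Y(I)$ factors in the derived category through an object of $\langle\underline{\mathcal A}/T\rangle$.*

*Proof.* We may discard the indices with $s_i=0$.

**Step 1: grids.** Choose increasing powers $m_0,m_1,\dots$ of $4$ such that
$$m_{\nu+1}/m_\nu\to\infty,\qquad 1\ge N_s(m_{\nu+5})/m_\nu^n\to0 .$$
Since $N_s(w)=o(w^n)$, it suffices to let the ratios grow slowly and then take $m_0$ large. Put
$$\Gamma_\nu=m_\nu^{-1/2}\,\mathbb Z[\sqrt{-1}]\cap[-1,1]^2,\qquad f_\nu(x)=\prod_{z\in\Gamma_\nu}(x-z).$$
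The grids are nested, and $4m_\nu\le\#\Gamma_\nu\le9m_\nu$.

Let $\nu(i)$ be the least $\nu\ge0$ with $|s_i|\ge e^{-m_{\nu+5}}$. In order of decreasing $|s_i|$, move $p_i$ to a nearest unused point of $\Gamma^n_{\nu(i)}$. Only $o(m_\nu^n)$ points are used up to stage $\nu$, so the displacements tend to $0$. The positions are now distinct.

**Step 2: a resolution.** Call a sequence indexed by $\nu$ *rapid* if it is $O(e^{-Rm_\nu})$ for every $R$. Fix a class $c$ modulo $6$. In Steps 2 and 3, sequences are indexed by $\nu\equiv c$.

Let $\mathcal E$ be the sheaf of rapid sequences in $\mathcal A$. Let $K'$ be the Koszul complex on $\underline{\mathcal E}$, in degrees $[-n,0]$, of the $n$ multiplication operators $(f_\nu(x_j))_\nu$. Let $\mathcal Z_c$ be the sheaf of families $(z_{\nu,p})_{p\in\Gamma_\nu^n}$ in $k$ which are rapid, uniformly for $p$ in compact sets. We claim that evaluation $K'\to\underline{\mathcal Z_c}$ is a quasi-isomorphism.

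Let $W\subset\mathbb C$ be a rectangle whose sides have rational non-dyadic coordinates. For $x\in\partial W$, the $l$-th nearest point of $\Gamma_\nu$ is at distance at least $c_1\sqrt{l/m_\nu}$, with $c_1>0$ independent of $\nu$. The same holds for the distances from a grid point $z$ to the other grid points. Stirling's formula gives
$$|f_\nu|\ge C^{-m_\nu}\text{ on }\partial W,\qquad |f'_\nu(z)|\ge C^{-m_\nu}.$$
A function $g$ holomorphic near $\overline W$ decomposes uniquely as
$$g=f_\nu g_1+\sum_{z\in\Gamma_\nu\cap W}g(z)\frac{f_\nu(x)}{f_\nu'(z)(x-z)}.$$
By the maximum principle, interpolation and $g\mapsto g_1$ have norms at most $C_1^{m_\nu}$ for the supremum norm on $\overline W$. These operators in different variables commute. On a product of such rectangles they contract the augmented Koszul complex, with norm at most $C_2^{m_\nu}$. The contraction preserves rapid sequences and bounded families of them. This proves the claim.

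No term has $T$-torsion, so $K'/T\simeq\underline{\mathcal Z_c}/T$.

**Step 3: finitely many equations.** Take $G_\nu$ from Lemma 2.2. For $\mu<\lambda$,
$$G_\mu G_\lambda=G_\mu+T\cdot O(e^{-m_\lambda/2}).$$
Put
$$\chi_\nu=G_{\nu+4}-G_{\nu+3},\qquad\chi'_\nu=G_{\nu+5}-G_{\nu+2},\qquad\chi_\nu''=G_{\nu+6}-G_{\nu+1}.$$
These sequences are rapid. For $\mu\equiv\nu\pmod 6$, expanding the products gives
$$\chi'_\nu\chi_\nu\equiv\chi_\nu,\qquad\chi''_\mu\chi'_\nu\equiv\delta_{\mu\nu}\chi'_\nu,\qquad\chi'_\mu\chi'_\nu\equiv0\quad(\mu\ne\nu). \tag{6.1}$$
The errors are $T\cdot O(e^{-m_{\lambda+1}/2})$, where $\lambda$ is the largest index occurring.

The series $f=\sum_{\nu\equiv c}\chi_\nu''f_\nu$ converges in $\mathcal A(\mathbb C)$. By (6.1), $\chi'_\nu(f-f_\nu)$ is $T$ times a rapid sequence. Let $K_c$ be the Koszul complex of $f(x_1),\dots,f(x_n)$ on $\underline{\mathcal A}/T$. We obtain chain maps
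$$K'/T\to K_c\to K'/T,\qquad (g_\nu)\mapsto\textstyle\sum_\nu\chi'_\nu g_\nu,\qquad g\mapsto(\chi'_\nu g)_\nu .$$
By (6.1), their composite is multiplication by $(\chi_\nu'^2)_\nu$. Hence this endomorphism of $Z=\bigoplus_c\underline{\mathcal Z_c}/T$ factors through $\bigoplus_cK_c$.

**Step 4: conclusion.** Define $Y(I)\to Z$ by $z_{\nu,p_i}=\chi_\nu y_i$ for $\nu\ge\nu(i)$, with all other entries zero. Define $Z\to Y(I)$ by $y_i=s_i\sum_{\nu\ge\nu(i)}z_{\nu,p_i}$. The latter is continuous because $\sum|s_i|<\infty$.

The composite through $(\chi_\nu'^2)$ multiplies $y_i$ by
$$s_i\sum_{\nu\ge\nu(i)}\chi_\nu'^2\chi_\nu=s_i-s_iG_{\nu(i)+3}+T\cdot O(1).$$
For all but finitely many $i$ we have $|s_i|<e^{-m_{\nu(i)+4}}$. So $s_iG_{\nu(i)+3}=T\cdot O(1)$ by Lemma 2.2, and the composite is $s$. ∎

## 7. The proof of the main theorems

### 7.1 Essential surjectivity

We prove Theorem 1.2. Let $F$ be sub-Weyl. By Corollary 5.2 and Lemma 5.4, it suffices to show that $\bar F$ lies locally in $\langle\underline{\mathcal A}/T\rangle\subset\mathrm{Sh}_S(M,B)$.

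Choose coordinates such that Definition 4.1 holds on a neighborhood of $\square$. Let $\Omega_0$ and $\Omega_1$ be the interiors of $\frac14\square$ and $\frac12\square$.

**Step 1: countable data.** Put $\epsilon_j=1/j$ and $\delta_j=1/(100j)$. Proposition 4.3, with $\delta\le\delta_j/3$, gives $(C_j,d_j)$ and $a_j,b_j,h_j$ with
$$T^{\epsilon_j}-b_ja_j=[d,h_j]\quad\text{on }Q(\Omega_1). \tag{7.1}$$
The entries of $b_j$ come from $J$. Give each basis element of $C_j$ a position in its open set, and measure supports in $C_j$ by these positions. Then $d_j,a_j,b_j,h_j$ have propagation $\le\delta_j$.

Extend $a_j$ and $h_j$ by zero on the other basis elements of $Q$. The identities below are asserted on elements supported in $\Omega_0$. For these, all intermediate supports lie in $\Omega_1$.

Put $Q_c(U)=\bigcup_{U'\Subset U}Q(U')$. This still computes $R\Gamma_c(U,\bar F)$. Let $Q'\subset Q$ be spanned by countably many basis elements, be stable under $d$ and all $h_j$, and contain the images of all $b_j$. By (7.1), $Q_c(U)/Q'_c(U)$ is almost zero for $U\subset\Omega_0$. So we may replace $Q$ by $Q'$.

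**Step 2: summing the approximations.** Put $L=N'+2$, and take $\psi_j$ from Lemma 2.1 with $r=2L$. The constants $A_j$ are specified below. Let $\psi_j^\pm$ act on $C_j^p$ by $\psi_j^{L\pm p}$. These are chain maps
$$(C_j,d_j)\xrightarrow{\psi_j^+}(C_j,\psi_jd_j)\xrightarrow{\psi_j^-}(C_j,d_j).$$

Each basis element of $C_j^p$ stands for a copy of $\ell^1(\mathbb N,k)$. Let $I^p$ be the set of all the resulting coordinates, for all $j$, and put $Y^p=Y(I^p)$. Define block matrices
$$d_Y=\bigoplus_j\psi_jd_j,\qquad a=(\psi_l^+a_l)_l\colon Q\to Y,\qquad u=(\psi_l^+a_lb_j\psi_j^-)_{l,j}\colon Y\to Y,$$
and, for each $i$,
$$\beta_i=b_i\sum_ja_ib_j\psi_j^-\colon Y\to Q .$$
From (7.1) and $\sum T^{\epsilon_j}\psi_j^{2L}\equiv1$ we obtain
$$\begin{aligned}
\beta_ia&=T^{\epsilon_i}-\Big[d,\ h_i+b_i\sum_j\psi_j^{2L}a_ih_j\Big],\\
a\beta_i&=T^{\epsilon_i}u-\Big[d,\ (\psi_l^+a_lh_ib_j\psi_j^-)_{l,j}\Big],\\
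ua&=a-\Big[d,\ \Big(\psi_l^+\sum_j\psi_j^{2L}a_lh_j\Big)_l\Big].
\end{aligned}\tag{7.2}$$

We will also need a factorization of $u$. Each entry of $b_j$ is a finite sum of products $xsy$, with $x,y\in B$ and $s$ sub-Weyl diagonal. So in degree $p$ we can write $b_j=b_j''s_jb_j'$ through a finite free module with positions. Here $b_j'$ preserves positions, $s_j$ is sub-Weyl diagonal, and $b_j''$ has propagation $\le\delta_j$. Choose $\eta_j$ by Lemma 2.3, so that $s=\bigoplus\eta_js_j$ is sub-Weyl. Then
$$u^p=v''\,s\,v',\qquad v'=\bigoplus_j\eta_j^{-1}\psi_jb_j',\qquad v''=(\psi_l^+a_lb_j''\psi_j^{L-p-1})_{l,j}. \tag{7.3}$$

We now justify these sums. Lift all matrices to $B$, lifting zero entries to zero, and evaluate maps out of $Q$ on one basis element at a time. Each expression is then a series in one or two indices. Its terms are finite matrices independent of the $\psi$'s, multiplied by a positive power of $\psi_j$ for each summation index $j$. The same holds for the error terms, divided by $T$, in (7.2), in $d_Y^2=0$, and in the chain map identities.

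There are countably many such series. Enumerate them, and choose $A_j$ so that $A_j/(j2^j)$ exceeds the $j$-th seminorm of every coefficient with largest index $j$ in the first $j$ series. Then all the series converge absolutely, and all the identities hold modulo $T$.

Since $\psi_j\in Tk$, finitely many values of each summation index can be discarded modulo $T$. Hence $d_Y,u,v',v''$ are local. Likewise, $a$ and the last homotopy in (7.2) have arbitrarily small propagation. The maps $\beta_i$ and the first two homotopies have propagation $\le3\delta_i$.

**Step 3: a retraction.** For $U\subset\Omega_0$, consider
$$a_*\colon H^*Q_c(U)\to H^*\Gamma_c(U,Y).$$
Every chain is supported in a relatively compact subset of $U$, so (7.2) applies to it within $U$ for large $i$. Thus $\mathfrak m$ kills the kernel of $a_*$, the image of $a_*$ contains $\mathfrak m\cdot\operatorname{im}u_*$, and $u_*a_*=a_*$.

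Let $Y_\infty$ be the colimit of $Y\xrightarrow{u}Y\xrightarrow{u}\cdots$ over $\Omega_0$. It follows that $Q_c(U)\to\Gamma_c(U,Y_\infty)$ is an almost quasi-isomorphism for all $U\subset\Omega_0$.

To a complex $E$ of precosheaves on $\Omega_0$, associate the sheafification of
$$V\mapsto\mathrm{Cone}\big(E(\Omega_0\setminus\overline V)\to E(\Omega_0)\big).$$
This construction preserves almost quasi-isomorphisms. It recovers a complex of c-soft sheaves from its compactly supported sections, as one sees on stalks. We obtain morphisms $\bar F\to Y\to Y_\infty$ in $\mathrm{Sh}_S(\Omega_0,B)$ whose composite is invertible. The second morphism factors through every power of $u$.

**Step 4: conclusion.** Move the positions of the middle module in (7.3) as in Proposition 6.1. For each $\delta$, only finitely many coordinates move by more than $\delta$. The corresponding blocks of $v'$ and $v''$ are divisible by $T$. So $v'$ and $v''$ remain local, and each $u^p$ factors through an object of $\langle\underline{\mathcal A}/T\rangle$.

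By Lemma 4.2, applied to the filtration of $Y$ by degree, the same is true of the $(2N'+1)$-st power of $u$. By Step 3, $\bar F|_{\Omega_0}$ is a retract of such an object. This proves Theorem 1.2. ∎

### 7.2 The proof of Theorem 1.1

Let $\mathcal M$ be of finite type. By Lemmas 5.6 and 5.3, $\iota\,\mathrm{Sol}(\mathcal M)\cong\underline{\rm Sol}(\mathcal M)$ is tame. So $\mathrm{Sol}(\mathcal M)$ is tame by Lemma 4.4. Since $\iota$ and $\underline{\rm Sol}$ are fully faithful, so is $\mathrm{Sol}$ on complexes of finite type.

Conversely, let $F\in\mathrm{Sh}_S(M,k)$ be tame. By Lemma 4.4 and Theorem 1.2, $\iota F\cong\underline{\rm Sol}(\mathcal M)$ for a perfect $\mathcal M$. Applying $e$ gives $F\cong\mathrm{Sol}(\mathcal M)$, and $\mathcal M$ is of finite type by Lemma 4.4. ∎

## 8. Sharpness

Part 1 of Theorem 1.3 is Lemma 5.3.

### 8.1 Complexes with analytic support

By Theorem 1.2, the functor $\underline{\rm Sol}$ preserves supports. For part 2 it remains to show that $B'\otimes^LF=0$ when $F$ is a solution complex supported on $H$.

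Near a point $0\in H$, we have $H\subset\{f=0\}$ for a Weierstrass polynomial $f$ in $x_1$. The map $\pi=(f,x_2,\dots,x_n)$ is finite, and $\pi_*\underline{\mathcal A}\cong\underline{\mathcal A}^{\deg f}$ by Weierstrass division. So $\pi_*F$ is a solution complex with the same stalk at $0$. We may therefore assume $H=\{x_1=0\}$. Adding $F[1]$, we may also represent $\bar F$ by a bounded complex $F^\bullet$ of finite sums of $\underline{\mathcal A}/T$.

By Mayer–Vietoris, it suffices to prove $B'\otimes^L_{\bar B}R\Gamma_c(V,\bar F)=0$ for small boxes $V$ meeting $H$. Identify $V$ with the unit polydisc, preserving $H$. By (5.1), $H_c^n(V,F^\bullet)$ is a bounded complex of flat $\bar B$-modules computing $R\Gamma_c(V,\bar F)[n]$. A semi-free resolution is a filtered union of finite free complexes. So it suffices to show that every chain map $\varphi\colon P\to H^n_c(V,F^\bullet)$, with $P$ finite free, is null-homotopic modulo $J$.

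The map $\varphi$ comes from a polydisc $V_r$ of radius $r<1$. Since $F$ is supported on $H$, it is homotopic there to a map $\varphi_j$ coming from $V_r\cap\{|x_1|<\delta_j\}$, for any $\delta_j>0$. Fix $r<r'<1$. Lifted to $B_{r'}\cong B$, each entry of $\varphi_j$ has the form $y_js_j$, with $y_j\in B$ and
$$s_j=\mathrm{diag}\big((\delta_j/r')^{\alpha_1}(r/r')^{\alpha_2+\dots+\alpha_n}\big)_\alpha .$$
For small $\delta_j$, Lemma 2.3 applies and gives constants $\eta_j$.

By Lemma 2.1, choose $\psi_j\in Tk$ with $\sum\psi_j\equiv1$. Take them so small that the sums $\sum\psi_j\eta_j^{-1}y_j$ converge absolutely, as do the corresponding sums of homotopies and of error terms divided by $T$. The lifted differentials are $B$-linear on $B_{r'}$, hence continuous with values in some $B_{r''}$, $r''<1$. Therefore $\varphi$ is homotopic to $\sum\psi_j\varphi_j$.

Split $s_j=s'_j+s_j''$, where $s_j'$ is a finite part and the tail $s_j''$ is so small that $\sum(T^{-1}\psi_j)y_js''_j$ converges. Modulo $T$, the entries of $\sum\psi_j\varphi_j$ are $\sum\psi_jy_js'_j$. They factor through the sub-Weyl matrix $\bigoplus\eta_js_j'$, so they lie in $J$. ∎

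### 8.2 Skyscrapers of prescribed growth

For part 3, put $g=\mathrm{diag}(e^{-\zeta_{w_i}})\in B$. Let $F_w$ be the skyscraper sheaf whose stalk is the cone of right multiplication by $g$ on $\widehat B$. It is clearly tame.

Given $\epsilon$, take $\eta$ from (2.2) for $c_0\epsilon$, and put $l_i=\lfloor\eta w_i\rfloor$. By (2.1) and (2.2),
$$|T^\epsilon E_{l_i}(\zeta_{w_i})|\le2,\qquad |T^\epsilon-e^{-\zeta_{w_i}}T^\epsilon E_{l_i}(\zeta_{w_i})|\le e^{1-\eta w_i}.$$
So $T^\epsilon$ is null-homotopic on $F_w$ modulo $\mathrm{diag}(e^{-\eta w_i})$. If $\#\{i:w_i\le t\}=o(t^n)$, then $F_w$ is sub-Weyl, hence a solution complex.

Conversely, suppose $F_w$ is a solution complex. Lemma 5.3 gives
$$1=xg+b+Tz,\qquad x,z\in B,\quad b\in J^+ .$$
Let $\hbar\to0$ along a ray in $S$. Elements of $B$ become operators on $\ell^\infty$ of norm at most $e^{o(1/|\hbar|)}$. On the span $V_\hbar$ of the coordinates with $w_i\le1/|\hbar|$, both $g$ and $T$ have norm at most $e^{-c_0/|\hbar|}$. So $1-b$ has norm $o(1)$ on $V_\hbar$.

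Write $b$ as a finite sum $\sum x_\lambda s_\lambda y_\lambda$ with $N_{s_\lambda}(w)=O(w^n)$, and fix $\epsilon>0$. Deleting the entries of the $s_\lambda$ below $e^{-\epsilon/|\hbar|}$ changes $b$ by $o(1)$. The resulting operator has rank at most $C(\epsilon/|\hbar|)^n$, with $C$ independent of $\epsilon$. For small $\hbar$ it is injective on $V_\hbar$. Hence $\dim V_\hbar=o(|\hbar|^{-n})$. This completes the proof of Theorem 1.3. ∎

## 9. Relation to the correspondence for summable modules

### 9.1 The dictionary

By Lemma 3.1, $\widehat k$ and $\widehat{\mathcal A}$ are the completed subexponential functions, denoted $\mathcal O^{\rm se,\Lambda_0}$ in [Ku1]. The solution sheaves there are built from functions $e^{t/\hbar}f(x,\hbar)$ on $M\times\mathbb C_t$. Restriction to $t=0$ replaces these by $\mathfrak m\widehat{\mathcal A}$, and $1_S$ by $\mathfrak m\widehat k$. We have taken the resulting model on $M$ as our definition. We do not prove a formal comparison with the equivariant categories of [Ku1], and we use none of its theorems.

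In this model, the objects on the right of (1.1) have perfect stalks. So any perfect complex whose solution sheaf is such an object becomes of finite type after extension of scalars to $\widehat{\mathcal D}$, and Theorem 1.1 applies to it. We do not reprove the statement about morphisms over the finite-order ring contained in (1.1).

Summability plays no role in the finite type condition. For example, let $\hbar d+A$ be a flat connection of rank $r$, with $A$ holomorphic and bounded on $S$, locally uniformly on $M$. By Gronwall's inequality, the fundamental matrix $\Phi$ normalized at $x$ has $T^\epsilon\Phi^{\pm1}$ defined over $\mathcal A_x$ for every $\epsilon>0$. It therefore trivializes the de Rham complex on $\mathfrak m\mathcal A_x^r$. The stalk is almost $k^r$, whatever the turning points.

### 9.2 Why infinite order is needed

Let $M=\mathbb C$, and let $\mathcal D'\subset\widehat{\mathcal D}$ be the ring of finite-order operators over $\widehat{\mathcal A}$. Put $\mathcal M_a=\mathcal D'/\mathcal D'(x-a)$.

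In $\widehat k$ we have $\hbar=\hbar(1-g_t)$, and the right side tends to $0$ uniformly on $S$ as $t\to0$. Division by $x-\hbar(1-g_t)$ shows that $\mathcal M_\hbar$ and $\mathcal M_0$ have the same solution complex, the skyscraper $\widehat k[-1]$ at $0$.

On the other hand, $x$ acts locally nilpotently on $\mathcal M_0$, and $\hbar$ is a unit. Hence $\mathrm{Hom}_{\mathcal D'}(\mathcal M_\hbar,\mathcal M_0)=0$. Over $\mathcal D'$, the solution functor is therefore not full even on these two holonomic modules. By Proposition 5.1, $\widehat{\mathcal D}$ is exactly the ring of operators that the solution sheaf determines.
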